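\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\un}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hc}{\mathrm H}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\vect}{\operatorname{vect}}
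\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Cohomology of extensions of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite generation of cohomology in an exact sequence $\C' \to \C \to \C''$ of finite tensor categories in characteristic $p>0$. We prove that $\C$ inherits this property from $\C'$ and $\C''$ whenever the classes of positive degree inflated from $\C'$ are nilpotent. It follows that any equivariantization of a category with finitely generated cohomology, under a finite group of any order, is a full tensor subcategory of a category with finitely generated cohomology. There is a parallel result for cocentral extensions of Hopf algebras. We do not decide whether every extension inherits finite generation. We do prove, for all such extensions, two consequences that finite generation would have: a uniform bound on gaps in $\Ext$ groups, and the Auslander--Reiten conjecture. In particular, both hold for all upper semisolvable Hopf algebras in characteristic $p$.
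\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A finite tensor category $\C$ over an algebraically closed field $\kk$ is \emph{of finite type} if its cohomology ring $\Hc^*(\C)=\Ext^*_\C(\un,\un)$ is finitely generated and $\Ext^*_\C(\un,X)$ is a finitely generated $\Hc^*(\C)$-module for every object $X$. A finite-dimensional Hopf algebra $H$ is of finite type if its category of representations $\rep H$ is. Etingof and Ostrik \cite{EO} conjectured that all finite tensor categories are of finite type. For finite groups this is the theorem of Golod, Venkov and Evens \cite{Ev}, and for finite group schemes it is due to Friedlander and Suslin \cite{FS}.

This paper is concerned with the \emph{extension problem}. Given an exact sequence of finite tensor categories
\begin{equation*}
\C' \longrightarrow \C \overset{F}{\longrightarrow} \C'' \tag{$\E$}
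\end{equation*}
in which $\C'$ and $\C''$ are of finite type, is $\C$ of finite type? The main examples are the sequence $\rep L \to \rep H \to \rep K$ attached to an exact sequence of Hopf algebras $K \to H \to L$, and the sequence $\rep G \to \D^G \to \D$ attached to an action of a finite group $G$ on a finite tensor category $\D$.

For Hopf algebras, the problem is discussed in \cite{AAPW} and \cite{AN}, which treat extensions with a semisimple term and quasi-split abelian extensions. Negron and Plavnik \cite{NP} deal with equivariantizations in characteristic $0$. In characteristic $p$, Nguyen and Witherspoon \cite{NW} obtain finite generation for certain smash products $K\#\kk G$, under hypotheses which include that enough cohomology classes of $K$ lift to $K\#\kk G$. Producing such lifts is the whole difficulty. For groups one uses the Evens norm, which depends on the symmetry of the tensor product.

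\emph{We do not solve the extension problem in full.} In particular, the case of a smash product $K\#\kk[\ZZ/p]$ with a faithful action remains open here. We prove three results towards it. None of them puts any condition on $\C''$ beyond being of finite type. From now on, $\kk$ has characteristic $p>0$.

\begin{theorem}\label{thm-nil}
Let $(\E)$ be an exact sequence of finite tensor categories, with $\C'$ and $\C''$ of finite type. Assume that the inflation map $\Hc^*(\C') \to \Hc^*(\C)$ sends classes of positive degree to nilpotent classes. Then $\C$ is of finite type.
\end{theorem}

The hypothesis is automatic if $\C'$ is semisimple. For equivariantizations and for cocentral extensions, we show that it can always be achieved by passing to a finite cover.

\begin{theorem}\label{thm-cover}
\begin{enumerate}
\item Every finite group $G$ is a quotient of a finite group $\widetilde G$ by an elementary abelian $p$-group, with the following property. For any action of $G$ on a finite tensor category $\D$ of finite type, $\D^{\widetilde G}$ is of finite type. It contains $\D^G$ as a full tensor subcategory.
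\item Let $K \to H \to L$ be a cocentral exact sequence of finite-dimensional Hopf algebras, with $K$ of finite type. Then there is an exact sequence $\kk N \to \widetilde H \to H$, where $N$ is a finite commutative unipotent group scheme and $\widetilde H$ is of finite type.
\end{enumerate}
\end{theorem}

For an arbitrary extension, we lift cohomology classes of $\C''$ to certain complexes built from the unit object. This is enough to recover some of the standard consequences of finite generation, and the construction can be iterated.

\begin{theorem}\label{thm-gap}
Let $\vect_\kk=\C_0 \subset \C_1 \subset \dots \subset \C_n=\C$ be finite tensor categories such that each inclusion fits in an exact sequence $\C_{i-1} \to \C_i \to \D_i$ with $\D_i$ of finite type. There is an integer $d$, depending only on $\C$, such that for all objects $X$, $Y$ of $\C$:
\begin{enumerate}
\item if $\Ext^j_\C(X,Y)=0$ for $d$ consecutive positive values of $j$, then $\Ext^j_\C(X,Y)=0$ for all $j>0$;
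\item if $\Ext^j_\C(X,X)=0$ for $d$ consecutive positive values of $j$, then $X$ is projective.
\end{enumerate}
\end{theorem}

Part (1) extends the theorem of Benson, Carlson and Robinson \cite{BCR} on gaps in group cohomology. Part (2) contains the Auslander--Reiten conjecture for $\C$, according to which an object without higher self-extensions is projective. The theorem applies to every upper semisolvable Hopf algebra (Corollary~\ref{cor-semisolv}).

The proofs combine ideas from group cohomology and homotopy theory. Finite generation is read off from a spectral sequence, as in \cite{Ev}. Permanent cycles are obtained by taking $p$-th powers, as in \cite{Qu}. The spectral sequence is shown to stop by a thick subcategory argument, as in \cite{Ca, HPS, MNN}. Our reductions are a derived form of Bergh's modules of reducible complexity \cite{Be}.

Section~\ref{sec-prelim} collects the facts on cohomology that we need. In Section~\ref{sec-ss} we construct the spectral sequence of $(\E)$ and prove the lifting theorem on which everything else rests. Theorems~\ref{thm-nil} and~\ref{thm-cover} are proved in Section~\ref{sec-nil}, and Theorem~\ref{thm-gap} in Section~\ref{sec-gap}.

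\section{Finite tensor categories and cohomology}\label{sec-prelim}

\subsection{Conventions}
The field $\kk$ is algebraically closed of characteristic $p>0$. We follow the terminology of \cite{EGNO}. All tensor categories are finite and all Hopf algebras are finite-dimensional. The left dual of $X$ is written $X^*$, so that $\Hom(Z\otimes X,Y)\simeq\Hom(Z,Y\otimes X^*)$. In a tensor category, projective objects are injective, and they form a two-sided tensor ideal \cite{EO}.

Let $\Db(\C)$ be the bounded derived category of a tensor category $\C$, and put $\Ext^n_\C(X,Y)=\Hom(X,Y[n])$ for $X,Y$ in $\Db(\C)$. A full subcategory is \emph{thick} if it is closed under shifts, cones and direct summands. A complex is \emph{perfect} if it lies in the thick subcategory generated by the projective objects. By considering a minimal resolution, one sees that $X$ is perfect if and only if $\Ext^*_\C(X,S)$ is finite-dimensional for all simple objects $S$.

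We write $\tExt^n_\C(X,Y)$ for the morphisms $X \to Y[n]$ in the quotient of $\Db(\C)$ by the perfect complexes. This quotient is the stable category of $\C$ \cite{Ri}. Hence $\tExt^n_\C(X,Y)=\Ext^n_\C(X,Y)$ if $X,Y$ are objects of $\C$ and $n>0$.

The ring $\Hc^*(\C)$ is graded commutative. We denote its even part by $\Hc^{\ev}(\C)$. A class $z$ of even degree $n$ defines morphisms
$$z_X=z\otimes\id_X : X \to X[n],$$
which are natural in $X\in\Db(\C)$ and commute with the shift. In particular, $z_X$ is central in $\Ext^*_\C(X,X)$. We say that $z$ is \emph{nilpotent on $X$} if $z_X$ is nilpotent.

\begin{lemma}\label{lem-cones}
Let $z$ be a class of even degree in $\Hc^*(\C)$, and let $X\in\Db(\C)$.
\begin{enumerate}
\item The complexes on which $z$ is nilpotent form a thick subcategory.
\item The class $z$ is nilpotent on the cone of $z_X$.
\item If $x : X \to X[n]$ is nilpotent, then $X$ lies in the thick subcategory generated by the cone of $x$.
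\end{enumerate}
\end{lemma}

\begin{proof}
If $z^a$ and $z^b$ vanish on two terms of a distinguished triangle, then $z^{a+b}$ vanishes on the third, by naturality. This gives Part (1).

For Part (2), complete $z_X$ to a triangle $X \to X[n] \overset{v}{\to} C \overset{w}{\to} X[1]$. Omitting shifts from the notation, we have $z_Cv=vz_X=0$ and $wz_C=z_Xw=0$. The first equality gives $z_C=hw$ for some $h$, and the second gives $z_C^2=hwz_C=0$.

For Part (3), the octahedral axiom shows that the cone of $x^a$ lies in the thick subcategory generated by the cone of $x$. If $x^a=0$, the cone of $x^a$ has $X[1]$ as a direct summand.
\end{proof}

\subsection{Categories of finite type}
If $\C$ is of finite type, then $\Hc^{\ev}(\C)$ is a finitely generated commutative algebra, and $\Ext^*_\C(X,Y)\simeq\Ext^*_\C(\un,Y\otimes X^*)$ is a finitely generated module over it for all $X,Y$ in $\Db(\C)$.

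\begin{example}\label{ex-ft}
Cocommutative Hopf algebras are of finite type \cite{FS}. So are commutative Hopf algebras, because the block of the trivial module is then a truncated polynomial algebra. A Deligne product of two categories of finite type is of finite type, by the K\"unneth formula applied to simple objects.
\end{example}

\begin{lemma}\label{lem-koszul}
Let $\C$ be of finite type. Let $z_1,\dots,z_s$ be classes of even positive degree such that $\Hc^{\ev}(\C)$ is a finite module over $\kk[z_1,\dots,z_s]$. Let $X_0,\dots,X_s$ be complexes such that $X_i$ is a cone of $(z_i)_{X_{i-1}}$ for $1\le i\le s$. Then $X_s$ is perfect.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-cones}, each $z_i$ is nilpotent on $X_i$, and hence on $X_s$. So, for $S$ simple, $\Ext^*_\C(X_s,S)$ is a finite $\kk[z_1,\dots,z_s]$-module which is killed by a power of each $z_i$. It is therefore finite-dimensional.
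\end{proof}

\section{The spectral sequence of an extension}\label{sec-ss}

\subsection{Exact sequences}
We use exact sequences in the sense of Brugui\`eres and Natale \cite{BN}. Call an object \emph{trivial} if it is a direct sum of copies of $\un$. A sequence of tensor functors $\C'\to\C\overset{F}{\to}\C''$ is \emph{exact} if:
\begin{enumerate}[(a)]
\item the first functor identifies $\C'$ with the full subcategory of objects $X$ such that $FX$ is trivial;
\item $F$ is \emph{dominant}: every object of $\C''$ embeds in some $FX$;
\item $F$ is \emph{normal}: for every $X$, the largest trivial subobject of $FX$ is $F(X_0)$ for some subobject $X_0\subset X$.
\end{enumerate}
We need three facts from \cite{BN}. An exact sequence of Hopf algebras $K\to H\to L$ gives an exact sequence $\rep L\to\rep H\to\rep K$. An action of a finite group $G$ on $\D$ gives an exact sequence $\rep G\to\D^G\to\D$. Lastly, for any exact sequence, $\omega=\Hom(\un,F(-))$ is a fiber functor on $\C'$.

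\emph{For the rest of this section we fix an exact sequence $(\E)$.} We identify $\C'$ with $\rep L$, for a Hopf algebra $L$, in such a way that $\omega$ is the forgetful functor. The regular $L$-module is then an object of $\C$, which we also denote by $L$. Being dominant, $F$ preserves projective objects \cite[Theorem 2.5]{EO}.

\begin{lemma}\label{lem-action}
For $X,Y$ in $\C$, the space $\Hom_{\C''}(FX,FY)$ is an $L$-module, naturally in $X$ and $Y$, and the following hold:
\begin{enumerate}
\item its subspace of invariants is $\Hom_\C(X,Y)$;
\item composition is $L$-linear, that is, $l\cdot(gf)=(l_{(1)}\cdot g)(l_{(2)}\cdot f)$;
\item for $Z$ in $\C$, the map $f\mapsto f\otimes\id_{FZ}$ is $L$-linear;
\item for $V$ in $\C'$, there is a natural isomorphism of $L$-modules
$$\Hom_{\C''}(F(V\otimes X),FY)\simeq\Hom_{\C''}(FX,FY)\otimes V^*;$$
\item if $X$ is projective, then $\Hom_{\C''}(FX,FY)$ is an injective $L$-module.
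\end{enumerate}
\end{lemma}

\begin{proof}
Since $F$ is exact and faithful, the subobject $W_0\subset W$ given by (c) is the largest subobject of $W$ lying in $\C'$. Put $[X,Y]=(Y\otimes X^*)_0$. By (c),
$$\omega([X,Y])=\Hom(\un,FY\otimes (FX)^*)=\Hom_{\C''}(FX,FY),$$
and this defines the $L$-module structure. For $V$ in $\C'$ we have
\begin{equation}\label{eq-adj}
\Hom_L(V,[X,Y])=\Hom_\C(V,Y\otimes X^*)=\Hom_\C(V\otimes X,Y).
\end{equation}
Taking $V=\un$ gives Part (1). If $X$ is projective, then $Y\otimes X^*$ is injective, so \eqref{eq-adj} is exact in $V$. This gives Part (5).

The evaluation of $Y$ and the coevaluation of $Z$ give morphisms
$$Z\otimes Y^*\otimes Y\otimes X^*\to Z\otimes X^*,\qquad Y\otimes X^*\to Y\otimes Z\otimes Z^*\otimes X^*$$
in $\C$. As $\C'$ is closed under tensor products and quotients, they restrict to morphisms $[Y,Z]\otimes[X,Y]\to[X,Z]$ and $[X,Y]\to[X\otimes Z,Y\otimes Z]$. Their images under $\omega$ are the maps of Parts (2) and (3).

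Finally, $(W\otimes V^*)_0=W_0\otimes V^*$ for every $W$, because $F(V^*)$ is trivial. Taking $W=Y\otimes X^*$ gives Part (4).
\end{proof}

\subsection{Construction of the spectral sequence}
What follows is the categorical form of the Lyndon--Hochschild--Serre spectral sequence. We give the construction because we need both its products and its underlying filtration.

For a complex $M$ of $L$-modules, let $\Phi(M)$ be the product totalization of the double complex $\Hom_\kk(L^{\otimes i},M^j)$ of standard cochains. Let $\Phi^s(M)$ be the subcomplex given by $i\ge s$. Each functor $\Phi^s$ preserves cones and quasi-isomorphisms. An $L$-linear pairing $M\otimes M'\to M''$ induces a pairing of filtered complexes $\Phi(M)\otimes\Phi(M')\to\Phi(M'')$. Up to the usual sign, it is given by
\begin{equation}\label{eq-cup}
(f\cup g)(l^1,\dots,l^{i+i'})=f(l^1_{(1)},\dots,l^i_{(1)})\,\bigl(l^1_{(2)}\cdots l^i_{(2)}\cdot g(l^{i+1},\dots,l^{i+i'})\bigr).
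\end{equation}

For each $X$ in $\Db(\C)$, choose a projective resolution $P_X\to X$, bounded above. Then $FP_X$ is a projective resolution of $FX$. By Lemma~\ref{lem-action},
$$M(X,Y)=\Hom^\bullet_{\C''}(FP_X,FP_Y)$$
is a complex of $L$-modules, with cohomology $\Ext^*_{\C''}(FX,FY)$, and composition is $L$-linear. The resulting action on cohomology does not depend on the resolutions, since comparison maps are invariant. We write $\Phi^s(X,Y)$ for $\Phi^s(M(X,Y))$, and $E_r(X,Y)$ for the spectral sequence of this filtration.

\begin{proposition}\label{prop-ss}
We have $E_1^{i,j}(X,Y)=\Hom_\kk(L^{\otimes i},\Ext^j_{\C''}(FX,FY))$ and
$$E_2^{i,j}(X,Y)=\Hc^i\bigl(L,\Ext^j_{\C''}(FX,FY)\bigr)\ \Longrightarrow\ \Ext^{i+j}_\C(X,Y).$$
The filtration on the abutment is finite in each degree, and the edge map to the column $i=0$ is induced by $F$. The spectral sequences are multiplicative with respect to composition.
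\end{proposition}

\begin{proof}
The complex $M(X,Y)$ maps quasi-isomorphically to $M'=\Hom^\bullet(FP_X,FY)$. By Lemma~\ref{lem-action}, $M'$ is a bounded below complex of injective $L$-modules, and its invariants are $\Hom^\bullet_\C(P_X,Y)$. Hence the spectral sequence converges, with finite filtration in each degree, and $\Hom^\bullet_\C(P_X,Y)\to\Phi(M')$ is a quasi-isomorphism. It follows that the inclusion
$$\Hom^\bullet_\C(P_X,P_Y)=M(X,Y)^L\longrightarrow\Phi(M(X,Y))$$
is a quasi-isomorphism too. By \eqref{eq-cup}, it takes composition to the cup product. The remaining assertions follow.
\end{proof}

\subsection{Relatively perfect complexes}

\begin{definition}
A complex in $\Db(\C)$ is \emph{relatively perfect} if it lies in the thick subcategory generated by the complexes $L\otimes Z$, with $Z\in\Db(\C)$.
\end{definition}

\begin{proposition}\label{prop-relperf}
Assume that $\C'$ is of finite type. For $X$ in $\Db(\C)$, the following conditions are equivalent:
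\begin{enumerate}[(i)]
\item $X$ is relatively perfect;
\item every class of even positive degree inflated from $\C'$ is nilpotent on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\in\Hc^*(\C')$ have even positive degree. Then $t_L=0$, because $L$ is projective in $\C'$. So $t$ vanishes on every $L\otimes Z$, and (i) implies (ii) by Lemma~\ref{lem-cones}(1).

Assume (ii). Choose homogeneous generators $t_1,\dots,t_r$ of positive degree of $\Hc^{\ev}(\C')$. In $\Db(\C')$, put $R_0=\un$ and let $R_i$ be a cone of $(t_i)_{R_{i-1}}$. By Lemma~\ref{lem-koszul}, $R_r$ is perfect over $L$, so $R_r\otimes X$ is relatively perfect.

Now $R_i\otimes X$ is a cone of $(t_i)_{R_{i-1}\otimes X}$. This morphism is nilpotent by Lemma~\ref{lem-cones}(1), since $R_{i-1}\otimes X$ lies in the thick subcategory generated by $X$. By Lemma~\ref{lem-cones}(3) and descending induction, every $R_i\otimes X$ is relatively perfect. The case $i=0$ is (i).
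\end{proof}

\begin{proposition}\label{prop-stop}
Let $X$ be relatively perfect. There is an integer $m\ge1$ such that, for all $Y$ in $\Db(\C)$, the differential $d_r$ of $E_r(X,Y)$ vanishes for $r>m$, and $E_\infty^{i,*}(X,Y)=0$ for $i\ge m$.
\end{proposition}

\begin{proof}
Say that $X$ has property $(V_m)$ if the map
$$\Hc^*(\Phi^{s+m}(X,Y))\longrightarrow\Hc^*(\Phi^s(X,Y))$$
is zero for all $s\ge0$ and all $Y$. This property implies the conclusion. Indeed, the case $s=0$ is the assertion on $E_\infty$. Next, if a class in $E_1^{i,*}$ survives to $E_r$, its boundary in $\Hc^*(\Phi^{i+1})$ comes from $\Hc^*(\Phi^{i+r})$. For $r>m$ this boundary is zero by $(V_m)$, so the class is a permanent cycle.

The complexes which have property $(V_m)$ for some $m$ form a thick subcategory. Stability under shifts and summands is clear. Let $X'\to X\to X''$ be a distinguished triangle, where $X'$ has $(V_{m'})$ and $X''$ has $(V_{m''})$. We have exact sequences
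$$\Hc^*(\Phi^s(X'',Y))\to\Hc^*(\Phi^s(X,Y))\to\Hc^*(\Phi^s(X',Y)),$$
compatible with change of $s$. Take a class in the middle term at level $s+m'+m''$. At level $s+m''$ its image in the right-hand term is zero, so it comes from the left-hand term. It therefore vanishes at level $s$. Thus $X$ has $(V_{m'+m''})$.

It remains to consider $X=L\otimes Z$. We may take $P_X=L\otimes P_Z$. By Lemma~\ref{lem-action}(4),
$$\Ext^j_{\C''}(FX,FY)\simeq\Ext^j_{\C''}(FZ,FY)\otimes L^*,$$
which is an injective $L$-module. So the rows of $E_1(X,Y)$ are exact in positive degrees. Consequently, the second page of the spectral sequence of the filtered complex $\Phi^s(X,Y)$ is concentrated in the column $i=s$. Hence the image of $\Hc^*(\Phi^{s+1})$ in $\Hc^*(\Phi^s)$ is zero, and $X$ has $(V_1)$.
\end{proof}

\subsection{Lifting of cohomology classes}\label{sub-lift}
Assume that $\C''$ is of finite type, and put $A=\Hc^{\ev}(\C'')$. By Lemma~\ref{lem-action}, $A$ is a commutative $L$-module algebra, and the action preserves degrees. We use the following result.

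\begin{theorem}[Zhu \cite{Zh}; see also \cite{Sk}]\label{thm-zhu}
Let $L$ be a finite-dimensional Hopf algebra over a field of positive characteristic. Every commutative $L$-module algebra is integral over its subalgebra of invariants.
\end{theorem}

Since $A$ is finitely generated, we can therefore choose homogeneous invariant classes $z_1,\dots,z_s\in A^L$ of positive degree such that $A$ is a finite module over $\kk[z_1,\dots,z_s]$. This remains true if each $z_i$ is replaced by a power.

\begin{theorem}\label{thm-lift}
Assume that $\C''$ is of finite type, and let $X\in\Db(\C)$ be relatively perfect. Then:
\begin{enumerate}
\item there is a power $q$ of $p$ such that, for every homogeneous $z\in A^L$, the morphism $(z^q)_{FX}$ is the image under $F$ of an element of $\Ext^*_\C(X,X)$;
\item the algebra $\Ext^*_\C(X,X)$ is finitely generated, and $\Ext^*_\C(X,Y)$ is a finitely generated right module over it for all $Y$ in $\Db(\C)$.
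\end{enumerate}
\end{theorem}

\begin{proof}
Let $m$ be as in Proposition~\ref{prop-stop}, and put $q=p^m$.

Part (1). Using the resolution $P_\un\otimes X$ of $X$, we see from Lemma~\ref{lem-action}(3) that the map $z\mapsto z_{FX}$ is $L$-linear. So $w=z_{FX}$ is invariant, and it defines an element of $E_2^{0,*}(X,X)$. It is also central in $\Ext^*_{\C''}(FX,FX)$. By \eqref{eq-cup} and invariance, the left and right cup products with $w$ on $E_1(X,X)$ are both given by multiplication on the coefficients. Thus $w$ is central in $E_1(X,X)$.

Suppose that a power $u$ of $w$ survives to $E_r$. It is central there, and of even total degree. The Leibniz rule gives
$$d_r(u^p)=p\,u^{p-1}d_r(u)=0,$$
so $u^p$ survives to $E_{r+1}$. Hence $w^q$ survives to $E_{m+1}=E_\infty$, and it lies in the image of the edge map.

Part (2). Let $B$ be the polynomial ring on $s$ variables. We let it act on $E_r(X,Y)$ by right multiplication with the permanent cycles $(z_i^q)_{FX}$. All differentials are then $B$-linear. Each column
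$$E_1^{i,*}(X,Y)=\Hom_\kk\bigl(L^{\otimes i},\Ext^*_{\C''}(FX,FY)\bigr)$$
is a finite $B$-module, and so is its subquotient $E_\infty^{i,*}(X,Y)$. Only the columns $i<m$ of $E_\infty$ can be non-zero. Hence $E_\infty(X,Y)$ is a finite $B$-module.

Choose lifts $x_i\in\Ext^*_\C(X,X)$ of the classes $(z_i^q)_{FX}$. Choose also lifts $g_1,\dots,g_n$ in $\Ext^*_\C(X,Y)$ of bihomogeneous generators of $E_\infty(X,Y)$. The filtration is finite in each degree, so the elements $g_a\,x_1^{e_1}\cdots x_s^{e_s}$ span $\Ext^*_\C(X,Y)$. This proves the assertion on modules. The case $Y=X$ gives the assertion on the algebra.
\end{proof}

\section{Extensions with nilpotent inflation}\label{sec-nil}

\subsection{Proof of Theorem \ref{thm-nil}}
By Proposition~\ref{prop-relperf}, the hypothesis implies that $\un$ is relatively perfect. Theorem~\ref{thm-lift}(2), applied to $X=\un$, then says that $\C$ is of finite type. \qed

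\begin{corollary}
Let $(\E)$ be an exact sequence with $\C'$ and $\C''$ of finite type. If $\C$ is not semisimple, then $\Hc^*(\C)$ contains a non-nilpotent class of positive degree.
\end{corollary}

\begin{proof}
Suppose that all classes of positive degree are nilpotent. By Theorem~\ref{thm-nil}, $\C$ is of finite type. So $\Hc^*(\C)$ is finite-dimensional, and so is $\Ext^*_\C(\un,S)$ for every simple $S$. Thus $\un$ is perfect. Since projective objects are injective, $\un$ is projective, and $\C$ is semisimple.
\end{proof}

\subsection{Equivariantizations}
We use Quillen's theorem \cite{Qu}: a class in the cohomology $\Hc^*(G,\kk)$ of a finite group is nilpotent if it restricts to zero on every elementary abelian $p$-subgroup.

\begin{proposition}\label{prop-group}
Let a finite group $G$ act on a tensor category $\D$. Let $N$ be a normal subgroup of $G$ containing all elements of order $p$. If $\D^N$ is of finite type, then so is $\D^G$.
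\end{proposition}

\begin{proof}
We have $\D^G\simeq(\D^N)^{G/N}$, hence an exact sequence
$$\rep(G/N)\to\D^G\to\D^N.$$
Its first functor factors through $\rep G$. Every elementary abelian $p$-subgroup of $G$ lies in $N$. So, by Quillen's theorem, classes of positive degree of $G/N$ become nilpotent in $\Hc^*(G,\kk)$, and therefore in $\Hc^*(\D^G)$. Theorem~\ref{thm-nil} applies.
\end{proof}

\begin{corollary}\label{cor-group}
Let $G$ and $N$ be as above, and suppose that the action is inflated from an action of $G/N$. If $\D$ is of finite type, then so is $\D^G$.
\end{corollary}

\begin{proof}
In this case $\D^N\simeq\D\boxtimes\rep N$, which is of finite type by Example~\ref{ex-ft}.
\end{proof}

\begin{example}
Suppose that the Sylow $p$-subgroups of $G$ are cyclic or generalized quaternion. Then all subgroups of order $p$ are conjugate. Let $G$ act by automorphisms on a Hopf algebra $K$ of finite type, with a kernel of order divisible by $p$. By Corollary~\ref{cor-group}, the smash product $K\#\kk G$ is of finite type.

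For instance, let $n$ be the order of the square of the antipode of $K$, and let a generator of $\ZZ/pn$ act by this automorphism. Then $K\#\kk[\ZZ/pn]$ is pivotal and of finite type. Thus every Hopf algebra of finite type embeds in a pivotal Hopf algebra of finite type, even when $p$ divides $n$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-cover}(1)]
Write $G=\Gamma/R$, with $\Gamma$ a free group of finite rank, and put
$$\widetilde G=\Gamma/R^p[R,R],\qquad N=R/R^p[R,R].$$
Since $R$ is finitely generated, $N$ is a finite elementary abelian $p$-group. We claim that $N$ contains every element of order $p$ of $\widetilde G$.

Suppose that $g\notin N$ has order $p$. Let $\Gamma_0\subset\Gamma$ be the inverse image of the subgroup $\langle g\rangle N$. Then $\Gamma_0/R\simeq\ZZ/p$. As $\Gamma_0$ is free, the projection $\Gamma_0\to\ZZ/p$ lifts to a homomorphism $\Gamma_0\to\ZZ/p^2$. The lift sends $R$ into $p\ZZ/p^2$, so it kills $R^p[R,R]$. The induced homomorphism sends $g$ to a generator of $\ZZ/p^2$, which is impossible. This proves the claim.

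By Corollary~\ref{cor-group}, $\D^{\widetilde G}$ is of finite type. Its objects on which $N$ acts trivially form a full tensor subcategory equivalent to $\D^G$.
\end{proof}

\subsection{Cocentral extensions of Hopf algebras}
A Hopf algebra map $\pi:H\to L$ is \emph{cocentral} if $h_{(1)}\otimes\pi(h_{(2)})=h_{(2)}\otimes\pi(h_{(1)})$ for all $h\in H$. An exact sequence $K\to H\overset{\pi}{\to}L$ is cocentral if $\pi$ is. In that case $L$ is cocommutative, so it is the group algebra $\kk G$ of a finite group scheme $G$.

We use a theorem of Brion \cite[Theorem 1.1]{Br}. If $E$ is a group scheme of finite type over a field, and $U$ is a normal subgroup scheme with $E/U$ finite, then some finite subgroup scheme of $E$ maps onto $E/U$.

\begin{lemma}\label{lem-efface}
Let $G$ be a finite group scheme. There is an exact sequence of finite group schemes $1\to N\to\widetilde G\to G\to1$, with $N$ commutative and unipotent, such that all classes of positive degree in $\Hc^*(G,\kk)$ become nilpotent in $\Hc^*(\widetilde G,\kk)$.
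\end{lemma}

\begin{proof}
By \cite{FS}, $\Hc^{\ev}(G,\kk)$ has finitely many generators $t_i$, of degrees $n_i\ge2$. By dimension shifting, we can write $t_i=\theta_ie_i$, where $M_i$ is a finite-dimensional $G$-module, $e_i\in\Hc^2(G,M_i)$ and $\theta_i\in\Ext_G^{n_i-2}(M_i,\kk)$. Put $M=\bigoplus_iM_i$ and $e=(e_i)_i$. It suffices to make $e$ vanish on $\widetilde G$.

View $M$ as a vector group, and represent $e$ by a normalized Hochschild cocycle $c:G\times G\to M$. Let $E$ be the scheme $M\times G$, with the group law
$$(v,g)(v',g')=(v+gv'+c(g,g'),\,gg').$$
Up to sign, the pullback of $c$ to $E$ is the coboundary of the projection $E\to M$. So $e$ vanishes on $E$. By Brion's theorem, $E$ has a finite subgroup scheme $\widetilde G$ mapping onto $G$. Then $e$ vanishes on $\widetilde G$, and the kernel $N=\widetilde G\cap M$ is commutative and unipotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cover}(2)]
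Write $L=\kk G$. Let $\widetilde G$ and $N$ be as in Lemma~\ref{lem-efface}, and let $\rho:\widetilde L=\kk\widetilde G\to L$ be the projection. The Hopf algebra $H\otimes\widetilde L$ has two cocentral maps to $L$, namely $\pi_1=\pi\otimes\varepsilon$ and $\pi_2=\varepsilon\otimes\rho$. Put
$$\widetilde H=\{\,b\in H\otimes\widetilde L\mid b_{(1)}\otimes\pi_1(b_{(2)})=b_{(1)}\otimes\pi_2(b_{(2)})\,\}.$$
This is a left coideal subalgebra. By cocentrality, the defining condition is equivalent to $\pi_1(b_{(1)})\otimes b_{(2)}=\pi_2(b_{(1)})\otimes b_{(2)}$, so $\widetilde H$ is also a right coideal. Being a finite-dimensional subbialgebra, it is a Hopf subalgebra. It contains $K\otimes\kk N$.

As a vector space, $\widetilde H$ is the cotensor product $H\,\square_L\,\widetilde L$. By the Nichols--Zoeller theorem \cite{NZ}, applied to $L^*\subset H^*$, the $L$-comodule $H$ is a direct sum of $\dim K$ copies of $L$. Therefore
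$$\dim\widetilde H=\dim K\,\dim\widetilde L,$$
and the map $\id\otimes\varepsilon:\widetilde H\to H$ is surjective. So is its composite $\pi_1:\widetilde H\to L$ with $\pi$.

Again by \cite{NZ}, the left and right coinvariants of $\widetilde H\to L$ have dimension $\dim\widetilde H/\dim L$. They contain $K\otimes\kk N$, which has this dimension, so they are equal to it. In the same way, the left and right coinvariants of $\widetilde H\to H$ are equal to $1\otimes\kk N$. We obtain two exact sequences of Hopf algebras:
$$\kk N\to\widetilde H\to H,\qquad K\otimes\kk N\to\widetilde H\to L.$$

The outer terms of the second sequence are of finite type by Example~\ref{ex-ft}. Since $\pi_1$ and $\pi_2$ agree on $\widetilde H$, its projection factors through $\widetilde L$. Hence classes of positive degree of $L$ become nilpotent on $\widetilde H$. By Theorem~\ref{thm-nil}, $\widetilde H$ is of finite type.
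\end{proof}

\begin{remark}
Theorem~\ref{thm-cover} reduces the extension problem, for equivariantizations and cocentral extensions, to the question of whether finite type passes to full tensor subcategories. We do not know the answer to this question. Theorem~\ref{thm-nil} cannot be applied directly to the sequence $K\to K\#\kk G\to\kk G$ when $p$ divides the order of $G$, because inflation is then injective.
\end{remark}

\section{Gaps in the cohomology of an extension}\label{sec-gap}

\subsection{Reductions}
We now consider a weakening of finite type which passes to extensions with no hypothesis on inflation.

\begin{definition}
A \emph{reduction} of a tensor category $\C$ is a sequence $R_0=\un,R_1,\dots,R_r$ in $\Db(\C)$ such that $R_r$ is perfect and, for $1\le i\le r$, $R_i$ is a cone of a morphism
$$x_i:R_{i-1}\to R_{i-1}[n_i],\qquad n_i>0.$$
The integers $n_i$ are the \emph{degrees} of the reduction.
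\end{definition}

The morphisms $x_i$ are not required to come from $\Hc^*(\C)$. By Lemma~\ref{lem-koszul}, a category of finite type has a reduction.

\begin{theorem}\label{thm-red}
Let $\C'\to\C\overset{F}{\to}\C''$ be an exact sequence. If $\C'$ has a reduction and $\C''$ is of finite type, then $\C$ has a reduction.
\end{theorem}

\begin{proof}
Let $R_0,\dots,R_r$ be a reduction of $\C'$, viewed in $\Db(\C)$. The complex $R_r$ is perfect over $L$, so it is relatively perfect. Let $z_1,\dots,z_s$ be the invariant classes chosen in Section~\ref{sub-lift}.

We construct relatively perfect complexes $R_{r+1},\dots,R_{r+s}$ by induction. Suppose that $X=R_{r+i-1}$ has been constructed. By Theorem~\ref{thm-lift}(1), there are a power $q_i$ of $p$ and a morphism $x_{r+i}:X\to X[q_i\deg z_i]$ such that
$$F(x_{r+i})=(z_i^{q_i})_{FX}.$$
Let $R_{r+i}$ be a cone of $x_{r+i}$. It is again relatively perfect.

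It remains to show that $R=R_{r+s}$ is perfect. Apply Lemma~\ref{lem-koszul} in $\C''$, to the classes $z_i^{q_i}$ and the complexes $FR_{r+i}$. It shows that $FR$ is perfect. So $\Ext^*_{\C''}(FR,FS)$ is finite-dimensional for every simple object $S$ of $\C$. Each column of $E_1(R,S)$ is therefore finite-dimensional. By Proposition~\ref{prop-stop}, $E_\infty(R,S)$ has finitely many non-zero columns. Hence $\Ext^*_\C(R,S)$ is finite-dimensional, and $R$ is perfect.
\end{proof}

The next argument is the usual one for modules of reducible complexity, see \cite{Be}. Tensoring with a reduction of the unit makes the bound uniform.

\begin{proposition}\label{prop-gap}
Suppose that $\C$ has a reduction with degrees $n_1,\dots,n_r$, and put $d=1+n_1+\dots+n_r$. Let $X,Y\in\Db(\C)$. If $\tExt^j_\C(X,Y)=0$ for $d$ consecutive integers $j$, then $\tExt^j_\C(X,Y)=0$ for all $j\in\ZZ$.
\end{proposition}

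\begin{proof}
Put $T_i^j=\tExt^j_\C(R_i\otimes X,Y)$. As $R_i\otimes X$ is a cone of $x_i\otimes\id_X$, we have long exact sequences
\begin{equation}\label{eq-les}
\cdots\to T_{i-1}^{j-1}\to T_i^j\to T_{i-1}^{j-n_i}\to T_{i-1}^j\to T_i^{j+1}\to\cdots
\end{equation}
If $T_{i-1}^j$ vanishes for $\ell\ge n_i$ consecutive values of $j$, then \eqref{eq-les} shows that $T_i^j$ vanishes for $\ell-n_i+1$ consecutive values of $j$. By the choice of $d$, it follows that $T_{i-1}^j$ vanishes for at least $n_i$ consecutive values of $j$, for each $1\le i\le r$.

Now $T_r^*=0$, because $R_r\otimes X$ is perfect. If $T_i^*=0$, then \eqref{eq-les} shows that $T_{i-1}^*$ is periodic of period $n_i$. Having $n_i$ consecutive zero terms, it is zero. By descending induction, $T_0^*=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gap}}
The category $\C_0=\vect_\kk$ has a reduction with $r=0$. By Theorem~\ref{thm-red} and induction, $\C$ has a reduction. Let $d$ be as in Proposition~\ref{prop-gap}.

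For objects of $\C$, the groups $\Ext^j$ and $\tExt^j$ agree when $j>0$. So Part (1) follows from that proposition. Under the hypothesis of Part (2), the proposition gives $\tExt^0_\C(X,X)=0$. Thus $X$ is zero in the stable category, which means that it is projective. \qed

\medskip
A Hopf algebra $H$ is \emph{upper semisolvable} \cite{MW} if there are exact sequences $K_i\to H_i\to H_{i-1}$, for $1\le i\le n$, with $H_n=H$ and $H_0=\kk$, such that each $K_i$ is commutative or cocommutative.

\begin{corollary}\label{cor-semisolv}
Let $H$ be an upper semisolvable Hopf algebra in characteristic $p$. Then the conclusions of Theorem~\ref{thm-gap} hold for $\rep H$. In particular, a finite-dimensional $H$-module $X$ with $\Ext^j_H(X,X)=0$ for all large $j$ is projective. If $H$ is not semisimple, then $\Hc^j(H,\kk)$ does not vanish for $d$ consecutive positive values of $j$.
\end{corollary}

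\begin{proof}
The categories $\rep K_i$ are of finite type by Example~\ref{ex-ft}. Apply Theorem~\ref{thm-gap} to the exact sequences $\rep H_{i-1}\to\rep H_i\to\rep K_i$. The last assertion is Part (2) for the trivial module, which is projective only if $H$ is semisimple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPW} \textsc{N. Andruskiewitsch}, \textsc{I. Angiono}, \textsc{J. Pevtsova} and \textsc{S. Witherspoon}, \emph{Cohomology rings of finite-dimensional pointed Hopf algebras over abelian groups}, Res. Math. Sci. \textbf{9} (2022).

\bibitem{AN} \textsc{N. Andruskiewitsch} and \textsc{S. Natale}, \emph{On the finite generation of the cohomology of abelian extensions of Hopf algebras}, preprint (2024).

\bibitem{BCR} \textsc{D. Benson}, \textsc{J. Carlson} and \textsc{G. Robinson}, \emph{On the vanishing of group cohomology}, J. Algebra \textbf{131} (1990), 40--73.

\bibitem{Be} \textsc{P. A. Bergh}, \emph{Modules with reducible complexity}, J. Algebra \textbf{310} (2007), 132--147.

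\bibitem{Br} \textsc{M. Brion}, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. \textbf{279} (2015), 135--153.

\bibitem{BN} \textsc{A. Brugui\`eres} and \textsc{S. Natale}, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. \textbf{2011}, 5644--5705.

\bibitem{Ca} \textsc{J. Carlson}, \emph{Cohomology and induction from elementary abelian $p$-subgroups}, Q. J. Math. \textbf{51} (2000), 169--181.

\bibitem{EGNO} \textsc{P. Etingof}, \textsc{S. Gelaki}, \textsc{D. Nikshych} and \textsc{V. Ostrik}, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{EO} \textsc{P. Etingof} and \textsc{V. Ostrik}, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem{Ev} \textsc{L. Evens}, \emph{The cohomology ring of a finite group}, Trans. Amer. Math. Soc. \textbf{101} (1961), 224--239.

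\bibitem{FS} \textsc{E. Friedlander} and \textsc{A. Suslin}, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem{HPS} \textsc{M. Hopkins}, \textsc{J. Palmieri} and \textsc{J. Smith}, \emph{Vanishing lines in generalized Adams spectral sequences are generic}, Geom. Topol. \textbf{3} (1999), 155--165.

\bibitem{MNN} \textsc{A. Mathew}, \textsc{N. Naumann} and \textsc{J. Noel}, \emph{Derived induction and restriction theory}, Geom. Topol. \textbf{23} (2019), 541--636.

\bibitem{MW} \textsc{S. Montgomery} and \textsc{S. Witherspoon}, \emph{Irreducible representations of crossed products}, J. Pure Appl. Algebra \textbf{129} (1998), 315--326.

\bibitem{NP} \textsc{C. Negron} and \textsc{J. Plavnik}, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2069--2112.

\bibitem{NW} \textsc{V. C. Nguyen} and \textsc{S. Witherspoon}, \emph{Finite generation of the cohomology of some skew group algebras}, Algebra Number Theory \textbf{8} (2014), 1647--1657.

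\bibitem{NZ} \textsc{W. Nichols} and \textsc{M. B. Zoeller}, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

\bibitem{Qu} \textsc{D. Quillen}, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. (2) \textbf{94} (1971), 549--572.

\bibitem{Ri} \textsc{J. Rickard}, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

\bibitem{Sk} \textsc{S. Skryabin}, \emph{Invariants of finite Hopf algebras}, Adv. Math. \textbf{183} (2004), 209--239.

\bibitem{Zh} \textsc{S. Zhu}, \emph{Integrality of module algebras over its invariants}, J. Algebra \textbf{180} (1996), 187--205.

\end{thebibliography}
\end{document}
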